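\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\mn}{\sqrt{-1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hG}{\widehat{\Gamma}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof of the Gauduchon conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sz\'ekelyhidi, Tosatti and Weinkove that the volume form of a Gauduchon metric can be prescribed, and of the general a priori estimate behind it. Only standard elliptic theory is assumed.
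\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected complex manifold $M$ of dimension $n\geq 2$. If $M$ is K\"ahler, then by Yau's theorem \cite{Ya} each K\"ahler class contains a metric with any given volume form of the correct total mass. Equivalently, the Ricci form can be prescribed within the first Chern class.

On a general $M$, a substitute for the K\"ahler condition is the \emph{Gauduchon} condition $\de\db(\omega^{n-1})=0$, which can be achieved in every conformal class of Hermitian metrics \cite{Ga0}. The Ricci form is replaced by the Chern--Ricci form, locally $\Ric(\omega)=-\ddbar\log\det(\omega_{i\bar j})$. Its class modulo $\ddbar C^\infty(M,\mathbb{R})$ does not depend on $\omega$ and is denoted by $c_1^{\mathrm{BC}}(M)$. Gauduchon \cite[IV.5]{Ga} proposed the following analogue of Yau's theorem.

\begin{conj}\label{conj}
Every smooth positive volume form on $M$ equals $\omega^n$ for some Gauduchon metric $\omega$.
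\end{conj}

Cherrier \cite{Ch} settled the case of surfaces, and Tosatti--Weinkove \cite{TW1} that of astheno-K\"ahler manifolds. Sz\'ekelyhidi--Tosatti--Weinkove \cite{STW} then proved the conjecture in a sharper form. Recall that two $\de\db$-closed real $(n-1,n-1)$ forms have the same \emph{Aeppli class} if they differ by $\de\gamma+\overline{\de\gamma}$ for an $(n-2,n-1)$ form $\gamma$.

\begin{thm}[{\cite[Theorem 1.3]{STW}}]\label{thm:ric}
Given a Gauduchon metric $\alpha_0$ and a real $(1,1)$ form $\Psi$ representing $c_1^{\mathrm{BC}}(M)$, there is a Gauduchon metric $\omega$ such that $\Ric(\omega)=\Psi$ and $\omega^{n-1}$ lies in the Aeppli class of $\alpha_0^{n-1}$.
\end{thm}

The Chern--Ricci form determines $\omega^n$ up to a constant factor, so Conjecture \ref{conj} follows by scaling. Theorem \ref{thm:ric} is in turn obtained by solving an equation introduced by Popovici \cite{Po} and Tosatti--Weinkove \cite{TW1}.

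\begin{thm}[{\cite[Theorem 1.4]{STW}}]\label{thm:pde}
Let $\alpha_0$ and $\alpha$ be Hermitian metrics on $M$ and let $h\in C^\infty(M,\mathbb{R})$. There is exactly one pair $(u,b)\in C^\infty(M,\mathbb{R})\times\mathbb{R}$ with $\sup_M u=0$ such that
\begin{equation}\label{ansatz}
\omega^{n-1}=\alpha_0^{n-1}+\ddbar u\wedge\alpha^{n-2}+\mathrm{Re}\big(\mn\de u\wedge\db(\alpha^{n-2})\big)
\end{equation}
for a Hermitian metric $\omega$ with $\omega^n=e^{h+b}\alpha^n$.
\end{thm}

(In \cite{STW} the metric $\alpha$ is taken to be Gauduchon, which will not be needed.) Behind these results is an a priori estimate for a class of fully non-linear equations, Theorem \ref{thm:main} below. The purpose of this paper is to give a short and complete proof of all three theorems. We first comment on the earlier proofs.

\medskip
\noindent (1) In \cite{STW} the complex Hessian of $u$ is bounded by the square of the gradient, following Hou--Ma--Wu \cite{HMW}. Differentiating the gradient term produces derivatives $u_{ij}$ which the complex Hessian does not control, and these are tracked using a skew-symmetry of that term. Guan--Nie \cite{GN} gave another proof of this bound, also under a structural condition on the gradient term.

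\medskip
\noindent (2) The work closest to ours is that of Huang--Zhang \cite{HZ}, who estimate the real Hessian, following Chu--Tosatti--Weinkove \cite{CTW}, Chu--McCleerey \cite{CM} and Chu--Huang--Zhang \cite{CHZ}. They allow any linear gradient term, even on almost Hermitian manifolds, so the generality of our statements is not new. Their test function involves both the largest eigenvalue of the Hessian and a norm of the full Hessian, the latter serving to absorb third order errors.

\medskip
\noindent (3) These proofs are completed by a blow-up argument and the Liouville theorem of Sz\'ekelyhidi \cite{Sz}, which extends that of Dinew--Ko\l odziej \cite{DK} and is proved by induction on the dimension (see also \cite{FMW}). For equations without gradient terms, Chu--Liu \cite{CL} and Guo--Song \cite{GS} have recently replaced this step by stability estimates based on auxiliary Monge--Amp\`ere equations.

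\medskip
We keep the plan of (2) and (3) and shorten both of its substantial steps.

For the real Hessian we use the simple weight of Tosatti--Weinkove \cite{TW2}, in coordinates where the metric is stationary in the extremal direction. In these coordinates torsion contributes no third derivatives when the equation is differentiated. One bad third order term remains. As in \cite{CTW}, it is cancelled jointly by the concavity of the equation and the convexity of the largest eigenvalue. Here this is done by the Cauchy--Schwarz inequality with one explicit test vector, \eqref{Z}. We never differentiate or perturb an eigenvalue of the real Hessian, and we need no second Hessian term in the test function and no structure of the gradient term.

For the Liouville theorem we compare the solution $v$ with averages of $v$ and $v^2$, an idea from \cite{DK}. Using a Gaussian average and the dual cone removes the induction, and the proof takes half a page.

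The results we quote are classical facts on symmetric functions of eigenvalues and, from \cite{GT}, the maximum principle, the weak Harnack inequality, Schauder theory and the real Evans--Krylov theorem.

Section \ref{sec:bg} states the general estimate and proves two preliminary propositions. Section \ref{sec:proof} proves the estimate, and Section \ref{sec:last} deduces Theorems \ref{thm:pde} and \ref{thm:ric}.

\section{Background and the general equation}\label{sec:bg}

Fix a Hermitian metric $\alpha=\mn\alpha_{i\bar j}dz^i\wedge d\bar z^j$, a smooth real $(1,1)$ form $\chi$, and any smooth linear bundle map $W$ from real $1$-forms to real $(1,1)$ forms. For a real function $u$ set
\[ g_u=\chi+\ddbar u+W(du). \]
Writing $\lambda(g)$ for the eigenvalues of a form $g$ with respect to $\alpha$, we consider
\begin{equation}\label{eq}
F(g_u):=f(\lambda(g_u))=h,\qquad \lambda(g_u)\in\Gamma,
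\end{equation}
where $h\in C^\infty(M,\mathbb{R})$ and:
\begin{itemize}
\item[(i)] $\Gamma\subsetneq\mathbb{R}^n$ is an open symmetric convex cone containing the positive orthant;
\item[(ii)] $f:\Gamma\to\mathbb{R}$ is smooth, symmetric and concave, with $f_k=\de f/\de\lambda_k>0$;
\item[(iii)] $\sup_{\lambda'\in\de\Gamma}\limsup_{\lambda\to\lambda'}f(\lambda)<\inf_M h$;
\item[(iv)] $f(t\lambda)\to\sup_\Gamma f\in(-\infty,\infty]$ as $t\to\infty$, for each $\lambda\in\Gamma$.
\end{itemize}
The following notion is due to Sz\'ekelyhidi \cite{Sz}, after Guan \cite{Gu}.

\begin{defn}\label{def:sub}
A smooth function $\underline u$ is a \emph{$\mathcal{C}$-subsolution} of \eqref{eq} if, at each $x\in M$ and for each $i$, the eigenvalues $\sigma=\lambda(g_{\underline u})$ satisfy
\[ (\sigma_1,\dots,\sigma_i+t,\dots,\sigma_n)\in\Gamma,\qquad f(\sigma_1,\dots,\sigma_i+t,\dots,\sigma_n)>h(x) \]
for all large $t$.
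\end{defn}

\begin{thm}\label{thm:main}
Assume {\rm (i)--(iv)} and let $\underline u$ be a $\mathcal{C}$-subsolution. Every smooth solution of \eqref{eq} with $\sup_M u=0$ satisfies
\[ \|u\|_{C^k(M,\alpha)}\leq C_k,\qquad k=0,1,2,\dots, \]
where $C_k$ depends only on $k,M,\alpha,\chi,W,f,h$ and $\underline u$. If the hypotheses hold for all $h$ in a compact subset of $C^\infty(M,\mathbb{R})$, then $C_k$ can be chosen uniformly on that subset.
\end{thm}

This contains \cite[Theorem 2.2]{STW}, which is the case where $W$ satisfies a skew-symmetry condition and $f(\lambda)=\tilde f(\mu)$, with $\mu_k=\frac{1}{n-1}\sum_{i\neq k}\lambda_i$ and $\tilde f$ satisfying (i)--(iv).

Replacing $\chi$ by $g_{\underline u}$ and $u$ by $u-\underline u-\sup_M(u-\underline u)$, we assume from now on that $\underline u=0$. All constants below are uniform for $h$ in the given compact set.

We recall some classical facts (see \cite{CNS, An}). The Hermitian matrices with eigenvalues in $\Gamma$ form an open convex cone $\hG$. It is stable under adding nonnegative matrices, and its elements have positive trace. The function $F$ is smooth, increasing and concave on $\hG$. At a diagonal matrix with entries $\lambda_k$, its derivatives in a Hermitian direction $B$ are $F'(B)=\sum_k f_kB_{k\bar k}$ and
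\[ F''(B,B)=\sum_{k,p}f_{kp}B_{k\bar k}B_{p\bar p}+\sum_{k\neq p}\frac{f_k-f_p}{\lambda_k-\lambda_p}|B_{k\bar p}|^2 . \]
The quotients, read as limits when $\lambda_k=\lambda_p$, are nonpositive. In particular $f_p<f_k$ implies $\lambda_p>\lambda_k$, and
\begin{equation}\label{conc}
-F''(B,B)\geq 2\sum_k\ \sum_{p:\,f_p<f_k}\frac{f_k-f_p}{\lambda_p-\lambda_k}|B_{k\bar p}|^2 .
\end{equation}

Let $u$ be a solution. At a point where $\alpha_{i\bar j}=\delta_{ij}$ and $g_u$ is diagonal with entries $\lambda_k$, write
\[ Lv=\sum_k f_k\big(v_{k\bar k}+W(dv)_{k\bar k}\big),\qquad \cF=\sum_k f_k . \]
Thus $L$ is the linearization of \eqref{eq}, including its first order part. The subsolution is used through the following variant of inequalities in \cite{Gu, Sz}.

\begin{prop}\label{prop:sub}
There are $\kappa,R>0$, independent of $u$, such that at every point:
\begin{enumerate}
\item[(a)] if $g_u\geq\chi-\kappa\alpha$, then $g_u\leq R\alpha$;
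\item[(b)] $-Lu\geq\kappa\cF-R\min_k f_k$;
\item[(c)] $h+\kappa\leq\sup_\Gamma f$ and $\cF\geq\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma_1\geq\dots\geq\sigma_n$ be the eigenvalues of $\chi$ at $x$. For $R_0$ large and $\kappa$ small, $(R_0,\sigma_2-\kappa,\dots,\sigma_n-\kappa)$ is a point of $\Gamma$ at which $f>h(x)$. This condition is open in $(x,h)$ and persists when $R_0$ increases or $\kappa$ decreases, so by compactness one choice works everywhere. By the min-max principle,
\begin{equation}\label{big}
g\geq\chi-\kappa\alpha,\quad \lambda_{\max}(g)\geq R_0\quad\Longrightarrow\quad \lambda(g)\in\Gamma,\quad F(g)>h.
\end{equation}
This proves (a) for any $R\geq R_0$.

For $R$ large, \eqref{big} applies to $g=\chi-\kappa\alpha+R\mn dz^k\wedge d\bar z^k$, for each $k$. Concavity then gives (b):
\[ 0<F(g)-F(g_u)\leq\sum_p f_p\,(g-g_u)_{p\bar p}=-Lu-\kappa\cF+Rf_k . \]

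It also applies to $g=R\alpha$, so $f(R,\dots,R)-h\geq c$ for a uniform $c>0$. The concave function $t\mapsto f(t\lambda)$ is nondecreasing by (iv), so $\sum f_k\lambda_k\geq0$. Hence $c\leq\sum f_k(R-\lambda_k)\leq R\cF$, and (c) follows after decreasing $\kappa$.
\end{proof}

Next we prove the Liouville theorem of \cite{DK, Sz}, in the form we need. Let $\cA$ be the set of Hermitian matrices $a$ of trace one such that $\tr(aA)\geq0$ for all $A\in\hG$. It is a compact set of nonnegative matrices, is invariant under unitary conjugation, and contains $I/n$. By separation of convex sets,
\begin{equation}\label{sep}
A\notin\hG\quad\Longrightarrow\quad\tr(aA)\leq0\ \text{ for some }a\in\cA .
\end{equation}
For a real function $v$ on $\mathbb{C}^n$ put $\Delta_av=\tr\big(a\,(v_{i\bar j})\big)$ and $|\de v|_a^2=\tr\big(a\,(v_iv_{\bar j})\big)$.

\begin{prop}\label{prop:liou}
Let $v\in C^1(\mathbb{C}^n)$ be bounded, with bounded and Lipschitz gradient. Suppose that
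\begin{enumerate}
\item[(a)] $\Delta_av\geq0$ in the sense of distributions, for every $a\in\cA$;
\item[(b)] if $w$ is smooth and $v-w$ has a local minimum at $z$, then $(w_{i\bar j}(z))\notin\hG$.
\end{enumerate}
Then $v$ is constant.
\end{prop}

\begin{proof}
Suppose not, and normalize so that $0\leq v\leq1$. By (a), $v$ is subharmonic. It is not harmonic, so if $G$ is the standard Gaussian density then
\[ 2c:=\sup\,(v*G-v)>0 . \]
Let $w=(v+cv^2)*G$. For $a\in\cA$ we have
\begin{equation}\label{strict}
\Delta_aw=\big((1+2cv)\Delta_av+2c|\de v|_a^2\big)*G\ \geq\ 2c\,|\de v|^2_a*G .
\end{equation}
For $\delta>0$ let $z_\delta$ be a maximum point of $w-v-\delta|z|^2$. By (b) and \eqref{sep}, there is $a_\delta\in\cA$ with $\Delta_{a_\delta}w(z_\delta)\leq\delta$. Also, since $v*G\leq w\leq v*G+c$,
\[ \liminf_{\delta\to0}\,(v*G-v)(z_\delta)\geq\sup\,(w-v)-c\geq c . \]
Along a sequence $\delta\to0$, the $a_\delta$ converge to some $a\in\cA$, and the translates $v(z_\delta+\cdot)$ converge in $C^1_{\mathrm{loc}}$ to a bounded function $\hat v$ satisfying (a). By \eqref{strict} and dominated convergence,
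\begin{equation}\label{limit}
|\de\hat v|_a^2\equiv0,\qquad (\hat v*G-\hat v)(0)\geq c .
\end{equation}

Choose unitary coordinates with $a=\mathrm{diag}(a_1,\dots,a_n)$ and $a_1>0$. Then $\hat v$ is independent of every $z^i$ with $a_i>0$. If $a_j=0$, exchanging $a_1$ and $a_j$ gives another element of $\cA$, for which (a) reads $a_1\hat v_{j\bar j}\geq0$. Bounded subharmonic functions on $\mathbb{C}$ are constant, so $\hat v$ is independent of $z^j$ as well. Thus $\hat v$ is constant, contradicting \eqref{limit}.
\end{proof}

\section{Proof of the a priori estimate}\label{sec:proof}

We now prove Theorem \ref{thm:main}. Let $\langle\cdot,\cdot\rangle$ be the Riemannian metric with $\langle\de_i,\de_{\bar j}\rangle=\alpha_{i\bar j}$, and let $H=\nabla^2u$ be the Hessian for its Levi-Civita connection. Both are extended complex bilinearly. Set
\[ K=1+\sup_M|\nabla u|^2,\qquad N=\sup_M|H| . \]
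Derivatives written as subscripts are ordinary partial derivatives. Our charts are obtained from a fixed finite atlas by uniformly controlled affine or quadratic substitutions, so the background data have uniformly bounded derivatives in them.

\subsection*{$\bullet$ The bound for $u$}
This step is the argument of B\l ocki \cite{Bl}, as adapted in \cite{Sz}. Since $\tr_\alpha g_u>0$, the function $-u\geq0$ is a supersolution of a fixed linear elliptic equation with bounded right hand side. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives $\int_U|u|\leq C(1+\inf_U|u|)$ for each $U$ in a finite cover of $M$ by small balls. Starting from a ball in which $u$ has a zero and passing along overlapping balls, we get $\int_M|u|\,\alpha^n\leq C$.

Take a coordinate ball $\{|z|\leq1\}$ centered at a minimum point of $u$. Put $v=u+\ve|z|^2$ and
\[ \Sigma=\{|z|<1:\ |Dv|<\ve,\ D^2v\geq0,\ u\leq\inf u+\ve\}, \]
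where $D$ is the Euclidean derivative. If $p\in\mathbb{R}^{2n}$ and $|p|<\ve$, then $v-p\cdot z$ is larger on the boundary than at $0$, and its minimum point lies in $\Sigma$. So $Dv(\Sigma)$ contains the ball of radius $\ve$.

On $\Sigma$ we have $|Du|\leq3\ve$ and $(u_{i\bar j})\geq-\ve I$, hence $g_u\geq\chi-\kappa\alpha$ if $\ve$ is a small fixed constant. Proposition \ref{prop:sub}(a) then bounds the trace of $D^2v\geq 0$ on $\Sigma$, and therefore its determinant. By the area formula, $\Sigma$ has volume at least $C^{-1}$. As $|u|\geq|\inf u|-\ve$ on $\Sigma$, the $L^1$ bound gives
\begin{equation}\label{c0}
\sup_M|u|\leq C .
\end{equation}
Taylor's formula along geodesics now gives $K\leq C(1+N)$.

\subsection*{$\bullet$ The gradient is small relative to the Hessian}
The main task is to bound $N$. Suppose that $N\to\infty$ along a sequence of solutions, whose index we omit. We first show that, along a subsequence,
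\begin{equation}\label{small}
K=o(N).
\end{equation}

Take coordinates centered at a maximum point of $|\nabla u|$ with $\alpha_{i\bar j}(0)=\delta_{ij}$. The functions $\tilde u(z)=u(z/\sqrt N)$ are uniformly bounded in $C^2$ on balls exhausting $\mathbb{C}^n$. A subsequence converges in $C^1_{\mathrm{loc}}$ to a bounded function $v$ with bounded Lipschitz gradient. Identifying forms with matrices, we write \eqref{eq} as
\begin{equation}\label{A}
F(A)=h,\qquad A=\alpha^{-1/2}g_u\,\alpha^{-1/2}\in\hG .
\end{equation}
Locally uniformly in $z$ we have $N^{-1}A(z/\sqrt N)=(\tilde u_{i\bar j}(z))+o(1)$, so $v$ satisfies hypothesis (a) of Proposition \ref{prop:liou}.

Suppose that (b) fails for some $w$ and $z_0$, and choose $\ve>0$ such that $A_0=(w_{i\bar j}(z_0))-\ve I\in\hG$. The functions $\tilde u-w+|z-z_0|^4$ have local minima at points tending to $z_0$. At the corresponding points of $M$ we eventually have $A\geq NA_0$, and hence $h\geq F(NA_0)\to\sup_\Gamma f$ by (iv). This contradicts Proposition \ref{prop:sub}(c).

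So $v$ is constant and $D\tilde u(0)\to0$, which is \eqref{small}.

\subsection*{$\bullet$ The test function and the coordinates}
For a constant $\tau\geq1$ to be chosen, let
\[ \eta=\phi+\psi,\qquad \phi=\frac{|\nabla u|^2}{16K},\qquad \psi=e^{-\tau u}\geq1 . \]
By \eqref{c0}, $\eta$ is bounded in terms of $\tau$. From here on, \emph{$C$ and the constants in $O(\cdot)$ are independent of $\tau$}. The symbol $o(1)$ denotes a quantity tending to zero along the sequence for fixed $\tau$, and inequalities are asserted far enough along the sequence.

Let $(x,V)$ maximize $e^\eta H(V,V)$ over the real unit tangent bundle, and let $\Lambda=H(V,V)$, the largest eigenvalue of $H$ at $x$. Since $\tr_\alpha g_u>0$, the trace of $H$ is at least $-C\sqrt K$. Thus $|H|\leq C(\max\{\lambda_{\max}(H),0\}+\sqrt K)$ at every point. With \eqref{small} and the bound on $\eta$, this shows that $\Lambda>0$, that $N/\Lambda$ is bounded in terms of $\tau$, and that
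\begin{equation}\label{scale}
K=o(\Lambda),\qquad |H(x)|\leq C\Lambda .
\end{equation}
The choice of $(x,V)$ means that
\[ S:=\rho\,\langle\cdot,\cdot\rangle-H\geq0\ \text{ on }M,\qquad\text{where }\rho=\Lambda e^{\eta(x)-\eta}, \]
and that $S(V,\cdot)=0$ at $x$.

Choose holomorphic coordinates centered at $x$ such that, at $x$,
\begin{equation}\label{coord}
\alpha_{i\bar j}=\delta_{ij},\qquad (g_u)_{i\bar j}=\lambda_i\delta_{ij},\qquad \de_V\alpha_{i\bar j}=0 .
\end{equation}
To arrange the last condition, let $\xi$ be the $(1,0)$ part of $V$. Substituting $z^j+\frac12c^j_{ik}z^iz^k$ for $z^j$, with each matrix $c^j$ symmetric, adds $c^j_{ik}\xi^k$ to $\de_\xi\alpha_{i\bar j}(x)$. A symmetric matrix of controlled size can send $\xi$ to any given bounded vector $y$: take $y\ell^T+\ell y^T-(y^T\xi)\ell\ell^T$ with $\ell=\bar\xi/|\xi|^2$. So we can make all $\de_\xi\alpha_{i\bar j}(x)$ vanish, and then all $\de_{\bar\xi}\alpha_{i\bar j}(x)$ vanish by conjugation.

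We extend vectors at $x$ to fields with constant coefficients, and evaluate everything at $x$ after differentiating. Put
\[ \nu_p=\langle V,\de_p\rangle,\qquad e_k=|H(\de_k,\cdot)|,\qquad E=\sum_kf_ke_k^2 . \]
Then $\sum|\nu_p|^2=\frac12$ and $\Lambda\nu_p=H(\de_p,V)$. Also $H(\de_p,\de_{\bar q})=\lambda_p\delta_{pq}+O(\sqrt K)$. Therefore
\begin{equation}\label{E}
\sum_pf_p|\nu_p|^2\leq\frac{E}{\Lambda^2},\qquad \min_kf_k\leq\frac{2E}{\Lambda^2},\qquad |\lambda_k|\leq e_k+C\sqrt K .
\end{equation}

\subsection*{$\bullet$ A lower bound for $L\eta$}
Differentiating \eqref{A} in a real coordinate $x^r$ gives
\[ \sum_kf_k\big(\de_r(g_u)_{k\bar k}-\lambda_k\,\de_r\alpha_{k\bar k}\big)=h_r . \]
Here $\de_rg_u=\ddbar u_r+W(du_r)+O(\sqrt K)$. By \eqref{E} and $\cF\geq\kappa$,
\begin{equation}\label{first}
|Lu_r|\leq C\sum_kf_k\big(e_k+\sqrt K\big).
\end{equation}
Now $|\nabla u|^2$ is a quadratic form in the $u_r$ with smooth coefficients, and $u_{rk}=H(\de_k,\de_r)+O(\sqrt K)$. The product rule and \eqref{first} yield
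\[ L|\nabla u|^2\geq2E-C\sqrt K\sum_kf_k\big(e_k+\sqrt K\big)\geq E-CK\cF . \]
Next, $L\psi=\tau^2\psi\sum f_k|u_k|^2-\tau\psi Lu$. We apply Proposition \ref{prop:sub}(b), noting that $\tau\psi R\min f_k=o(1)E/K$ by \eqref{scale} and \eqref{E}. This gives
\begin{equation}\label{lower}
L\eta\geq\Big(\frac1{16}-o(1)\Big)\frac EK+\tau^2\psi\sum_kf_k|u_k|^2+(\kappa\tau-C)\psi\cF .
\end{equation}

\subsection*{$\bullet$ The third order terms}
Let $B=\de_Vg_u$, so that $B_{k\bar p}=u_{Vk\bar p}+O(\Lambda)$. By \eqref{scale} and \eqref{coord},
\[ \de_VA=B,\qquad \de_V^2A=\ddbar u_{VV}+W(du_{VV})+O(\Lambda). \]
Differentiating \eqref{A} twice along $V$ therefore gives $Lu_{VV}\geq-F''(B,B)-C\Lambda\cF$. The difference $H(V,V)-u_{VV}$ is a linear combination of the $u_r$ with smooth coefficients, so by \eqref{first} also
\begin{equation}\label{second}
L\big(H(V,V)\big)\geq-F''(B,B)-C\Lambda\cF .
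\end{equation}
The function $S(V,V)$ has a minimum at $x$, so $L(S(V,V))=\sum f_kS(V,V)_{k\bar k}$, and each term of this sum is nonnegative. Define
\[ T_k=S(V,V)_{k\bar k}+2\sum_{p:\,f_p<f_k}\Big(1-\frac{f_p}{f_k}\Big)\frac{|B_{k\bar p}|^2}{\lambda_p-\lambda_k}\ \geq0 . \]
Since $S(V,V)+H(V,V)=\rho|V|^2$, inequalities \eqref{conc} and \eqref{second} give
\[ \sum_kf_kT_k\leq L\big(\rho|V|^2\big)+C\Lambda\cF . \]
Substituting $\rho_k=-\Lambda\eta_k$ and $L\rho=\Lambda\big(\sum f_k|\eta_k|^2-L\eta\big)$, we arrive at
\begin{equation}\label{upper0}
L\eta\leq\sum_kf_k\Big(|\eta_k|^2-\frac{T_k}{\Lambda}+C|\eta_k|+C\Big).
\end{equation}
The term $|\eta_k|^2$ is almost cancelled by $T_k/\Lambda$ unless $f_k$ is very small.

\medskip
\noindent\textbf{Claim.} \emph{If $f_k>E/(K\Lambda)$, then $T_k/\Lambda\geq(1-o(1))|\eta_k|^2-C|\eta_k|$.}

\begin{proof}[Proof of Claim]
Fix such a $k$ and set
\begin{equation}\label{Z}
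Z=\sum_ps_p\nu_p\,\de_{\bar p},\qquad s_p=\max\Big\{1-\frac{f_p}{f_k},\,0\Big\}.
\end{equation}
We have $0\leq1-s_p\leq f_p/f_k$ and $e_k^2\leq E/f_k\leq K\Lambda$. So \eqref{scale} and \eqref{E} give
\begin{equation}\label{close}
\sum_p(1-s_p)|\nu_p|^2\leq\frac K\Lambda=o(1),\qquad \lambda_k=o(\Lambda).
\end{equation}
In particular $\langle V,Z\rangle=\sum s_p|\nu_p|^2=\frac12-o(1)$. Applying $\de_k$ to the identity $\rho\langle V,Z\rangle=S(V,Z)+H(V,Z)$, we get
\begin{equation}\label{split}
-\big(\tfrac12-o(1)\big)\Lambda\eta_k=S(V,Z)_k+\sum_ps_p\nu_pB_{k\bar p}+O(\Lambda).
\end{equation}
We estimate the first two terms on the right using the nonnegative numbers
\begin{align*}
P&=S(Z,\bar Z)=\sum_ps_p^2|\nu_p|^2(\Lambda-\lambda_p)+O(\sqrt K),\\
Q&=\sum_ps_p|\nu_p|^2(\lambda_p-\lambda_k).
\end{align*}
By \eqref{close} and $|\lambda_p|\leq C\Lambda$, replacing every $s_p$ by $1$ changes these sums by $o(\Lambda)$. The $\lambda_p$ then cancel in $P+Q$, so
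\begin{equation}\label{PQ}
P+Q=\big(\tfrac12+o(1)\big)\Lambda .
\end{equation}

For the first term we vary the null vector of $S$, as in Andrews' tensor maximum principle \cite{An}. For $c\in\mathbb{C}$ the field $Y=V+c\bar z^kZ+\bar cz^k\bar Z$ is real, so $S(Y,Y)\geq0$, with equality at $x$. Hence
\[ 0\leq S(Y,Y)_{k\bar k}=S(V,V)_{k\bar k}+4\,\mathrm{Re}\big(c\,S(V,Z)_k\big)+2|c|^2P . \]
As $c$ is arbitrary,
\[ |S(V,Z)_k|^2\leq\tfrac12P\,S(V,V)_{k\bar k}. \]
For the second term, the Cauchy--Schwarz inequality gives
\[ \Big|\sum_ps_p\nu_pB_{k\bar p}\Big|^2\leq Q\sum_{p:\,s_p>0}\frac{s_p|B_{k\bar p}|^2}{\lambda_p-\lambda_k}=\tfrac12Q\,\big(T_k-S(V,V)_{k\bar k}\big). \]
By Cauchy--Schwarz again and \eqref{PQ}, the sum of the two terms has modulus at most $\sqrt{(P+Q)T_k/2}=(\frac12+o(1))\sqrt{\Lambda T_k}$. Thus \eqref{split} implies
\[ (1-o(1))|\eta_k|\leq\sqrt{T_k/\Lambda}+C . \]
For $s,t\geq0$, the inequality $s\leq t+C$ implies $t^2\geq s^2-2Cs$. The claim follows.
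\end{proof}

\subsection*{$\bullet$ Conclusion}
We bound the right side of \eqref{upper0}, using $|\eta_k|^2\leq2|\phi_k|^2+2\tau^2\psi^2|u_k|^2$. If $f_k>E/(K\Lambda)$, the claim gives
\[ |\eta_k|^2-T_k/\Lambda\leq2|\phi_k|^2+o(1)|u_k|^2+C|\eta_k| . \]
If $f_k\leq E/(K\Lambda)$, we discard $T_k$ and use $|u_k|^2\leq K$ to get
\[ f_k|\eta_k|^2\leq2f_k|\phi_k|^2+2\tau^2\psi^2E/\Lambda=2f_k|\phi_k|^2+o(1)E/K . \]
For every $k$, Young's inequality and $\psi\geq1$ bound the linear terms:
\[ C|\eta_k|+C\leq|\phi_k|^2+\tfrac12\tau^2\psi|u_k|^2+C'\psi, \]
with $C'$ independent of $\tau$. Finally $\phi_k=H(\de_k,\nabla u)/(8K)$, so $\sum f_k|\phi_k|^2\leq E/(64K)$. Altogether,
\begin{equation}\label{upper}
L\eta\leq\Big(\frac3{64}+o(1)\Big)\frac EK+\Big(\frac12\tau^2\psi+o(1)\Big)\sum_kf_k|u_k|^2+C\psi\cF .
\end{equation}
Far enough along the sequence, \eqref{lower} and \eqref{upper} imply $\kappa\tau\leq C_0$, with $C_0$ independent of $\tau$. Choosing $\tau>C_0/\kappa$ at the outset gives a contradiction. Hence $N$ is uniformly bounded, and so is $\|u\|_{C^2}$.

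By (iii), $\lambda(g_u)$ now stays in a compact subset of $\Gamma$. So \eqref{eq} is uniformly elliptic along $u$, and it is concave in the real Hessian. For such equations the Evans--Krylov theorem \cite[Theorem 17.14]{GT} turns a $C^2$ bound into a $C^{2,\beta}$ bound on small balls, for some $\beta\in(0,1)$. Schauder estimates for the differentiated equation then bound all higher derivatives. This proves Theorem \ref{thm:main}. \qed

\section{Proof of Theorems \ref{thm:pde} and \ref{thm:ric}}\label{sec:last}

\begin{proof}[Proof of Theorem \ref{thm:pde}]
We first put the equation in the form \eqref{eq}. At a point, diagonalize a real $(1,1)$ form $g$, so that $\alpha=\sum\theta_i$ and $g=\sum\lambda_i\theta_i$ with $\theta_i=\mn dz^i\wedge d\bar z^i$. Then
\[ g\wedge\alpha^{n-2}=(n-1)!\sum_k\mu_k\bigwedge_{i\neq k}\theta_i,\qquad \mu_k=\frac1{n-1}\sum_{i\neq k}\lambda_i . \]
Since $\lambda\mapsto\mu$ is invertible, $g\mapsto g\wedge\alpha^{n-2}$ is injective, and hence an isomorphism onto the real $(n-1,n-1)$ forms. Moreover, $g\wedge\alpha^{n-2}=\omega^{n-1}$ for a Hermitian metric $\omega$ exactly when all $\mu_k>0$. In that case $\omega=\sum w_i\theta_i$ is determined by $\prod_{i\neq k}w_i=\mu_k$, it depends smoothly on $g$, and $(\omega^n/\alpha^n)^{n-1}=\prod\mu_k$.

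Define $\chi$ and $W$ by
\[ \chi\wedge\alpha^{n-2}=\alpha_0^{n-1},\qquad W(du)\wedge\alpha^{n-2}=\mathrm{Re}\big(\mn\de u\wedge\db(\alpha^{n-2})\big). \]
The right side of \eqref{ansatz} is $g_u\wedge\alpha^{n-2}$. So the problem is to solve $F(g_u)=h+b$ for
\[ f(\lambda)=\frac1{n-1}\sum_k\log\mu_k\qquad\text{on}\qquad\Gamma=\{\mu_1,\dots,\mu_n>0\}. \]
Conditions (i)--(iv) hold for every right hand side. Also $\lambda(\chi)\in\Gamma$, and $f\to\infty$ when any one $\lambda_i$ increases to infinity. Thus $0$ is a $\mathcal{C}$-subsolution for every right hand side.

We will use the following consequence of the maximum principle. Let $\mathcal{L}$ be a linear second order elliptic operator on $M$ with no zeroth order term. Then
\begin{equation}\label{mp}
\mathcal{L}v=c\in\mathbb{R}\quad\Longrightarrow\quad c=0\ \text{ and }v\text{ is constant}.
\end{equation}
Indeed, evaluating at the extrema of $v$ gives $c=0$, and the strong maximum principle applies.

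If $(u,b)$ and $(u',b')$ are two solutions, then $\mathcal{L}(u-u')=b-b'$, where $\mathcal{L}$ is the average of the linearizations along the segment from $u'$ to $u$. This operator is defined and elliptic because $\hG$ is convex. So \eqref{mp} gives uniqueness.

For existence, consider the set of $t\in[0,1]$ for which
\[ F(g_u)=(1-t)F(\chi)+th+b \]
has a smooth solution $(u,b)$. It contains $0$, with $(u,b)=(0,0)$.

The set is open. The linearization $(v,c)\mapsto Lv-c$, from $\{v\in C^{2,\beta}:\int_Mv\,\alpha^n=0\}\times\mathbb{R}$ to $C^\beta$, has the same index as $L$, namely zero. It is injective by \eqref{mp}, hence invertible. The implicit function theorem gives solutions for nearby $t$, and these are smooth by elliptic regularity.

The set is closed. At a maximum of $u$ we have $g_u\leq\chi$, and at a minimum $g_u\geq\chi$. Therefore $|b|\leq\sup_M|h-F(\chi)|$, and the right hand sides lie in a compact subset of $C^\infty(M,\mathbb{R})$. By Theorem \ref{thm:main}, any sequence of solutions with $\sup_Mu=0$ has a smoothly convergent subsequence. The limit still has $\lambda(g_u)\in\Gamma$, because $f\to-\infty$ at $\de\Gamma$.

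So there is a solution for $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ric}]
Write $\Ric(\alpha_0)-\Psi=\ddbar h$ and apply Theorem \ref{thm:pde} with $\alpha=\alpha_0$. The resulting metric has $\Ric(\omega)=\Ric(\alpha_0)-\ddbar h=\Psi$. Equation \eqref{ansatz} says that
\[ \omega^{n-1}=\alpha_0^{n-1}+\de\gamma+\overline{\de\gamma},\qquad \gamma=\tfrac{\mn}{2}\,\db u\wedge\alpha_0^{n-2}. \]
Hence $\omega$ is Gauduchon, and $\omega^{n-1}$ lies in the Aeppli class of $\alpha_0^{n-1}$.
\end{proof}

\end{document}
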